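\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\tC}{\widetilde C}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Stable maps of speciality at most two]{A modular desingularisation for stable maps\\ of speciality at most two, in every genus\\ {\tiny via logarithmic geometry and residual pencils}}
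\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every genus $g$, we construct a modular desingularisation of the main component of $\oM_{g,n}(\PP^r,d)$ over the locus where $h^1(f^*\OO(1))\le2$. In genus two this locus is the whole space. The construction uses logarithmic maps defined by the pencil of obstructions, and it is smooth over $\ZZ[1/(2g-2)!]$. We show that the statement becomes false if $2$ is replaced by $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kontsevich's space of stable maps $\oM=\oM_{g,n}(\PP^r,d)$ is smooth in genus zero. In higher genus it is usually reducible, and its main component is singular. Modular desingularisations of the main component were constructed in genus one in \cite{VZ,HL,Kim,RSW}, and in genus two in \cite{HLN,BC,HN}. In particular, for $g=2$ and $d\geq3$, L.~Battistella and F.~Carocci \cite{BC} resolve it over $\mathbb C$ by a smooth logarithmic stack of maps that factor through Gorenstein curves.

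We show that the bound on the genus can be replaced by the same bound on the \emph{speciality} $h^1(C,f^*\OO(1))$ of the map $f\colon C\to\PP^r$. The speciality is never larger than the genus. Write $\oM^{\le h}\subseteq\oM$ for the open substack of maps of speciality at most $h$.

\begin{thmA}
Let $g,r\ge1$, $n\geq0$, $d\ge g+1$, and work over $\Lambda=\ZZ[1/(2g-2)!]$. There is a logarithmically smooth algebraic stack $\cR_{g,n}(\PP^r,d)$, with locally free logarithmic structure, and a proper forgetful morphism with finite diagonal
\[\cR_{g,n}(\PP^r,d)\longrightarrow\oM_{g,n}(\PP^r,d)^{\le2}.\]
Its image is $\oM^{\mathrm{main}}\cap\oM^{\le2}$, and it is an isomorphism over $\oM^{\le0}$. The stack parametrises:
\begin{itemize}
\item a stable map $f\colon C\to\PP^r$, with residual bundle $M=\omega_C\otimes f^*\OO(-1)$;
\item an extension $0\to M\to\cE\to U\otimes\OO_C\to0$ with $\dim U=h^0(\cE)=2$, taken up to isomorphism, such that the map $M\to\omega_C^{\oplus r+1}$ given by $f$ factors through $\cE$;
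\item a rational tree $T\to\PP(U)$, a destabilisation $\tC\to C$, and an aligned stable logarithmic map from $\tC$ to the degeneration of $\PP(\cE)$ determined by $T$, subject to the conditions of Definition~\ref{def:res}.
\end{itemize}
\end{thmA}

Thus $\cR_{g,n}(\PP^r,d)$ is smooth over $\Lambda$ with relative normal crossings boundary, and it is Deligne--Mumford in characteristic zero. No algorithm for resolution of singularities enters its construction. For $g=2$ we have $\oM^{\le2}=\oM$, so we obtain a smooth and proper modular model in the same range as \cite{BC}. It is defined over $\ZZ[1/2]$, and it leaves the entire non-special locus untouched. In every genus we also obtain a criterion for smoothability (Corollary~\ref{cor:smoothable}), and monomial equations for the pullback of all of $\oM^{\le2}$ (Proposition~\ref{prop:diag}).

One would like to have Theorem A with no condition on the speciality. That statement is false, and two is the optimal bound.

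\begin{thmB}
For every prime $p$ there is a stable map over $\overline{\mathbb F}_p$, of speciality three, genus $g\le2(6\log_2p+8)^2$ and degree $d>2g-2$, which lies in $\oM_g(\PP^{d-g},d)^{\mathrm{main}}$ and does not lift modulo $p^2$. It is not in the image of any algebraic stack smooth over $\ZZ_{(p)}$.
\end{thmB}

For $p>2^{16}$ these examples have $p>2g-2$, so Theorem A fails for $\oM^{\le3}$.

\subsection{Speciality and the main component}
The non-special locus $\oM^{\le0}$ is smooth over the universal Picard stack, and it is non-empty for $d\ge g+1$. We define $\oM^{\mathrm{main}}$ to be its closure. For $d>2g-2$ this is the closure of the locus of maps from smooth curves. That locus is then the complement of the boundary in $\cR_{g,n}(\PP^r,d)$.

\subsection{Factorisation through an extension}
In \cite{RSW,BC} the obstructions are removed by factoring $f$ through a non-special map from a Gorenstein curve. Already in genus three there are smoothable maps of speciality one with no such factorisation (Example~\ref{exa:quartic}). So we keep the curve, and enlarge the residual bundle $M$ instead. The sections of $f^*\OO(1)$ that extend from $M$ to $\cE$ form a vector bundle of the expected rank $d+1-g$.

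\subsection{Logarithmic geometry \& pencils}
It remains to find a smooth space of extensions. The obstruction space is dual to $H^0(M)$, which is at most a pencil. Separable pencils on smooth curves are unobstructed when the curve is allowed to move \cite[Ch.~XXI]{ACG}. We prove a logarithmic form of this fact, for a pencil that is defined only on part of a nodal curve. For a contracted curve of genus two this pencil is the canonical one, so it takes the place of the hyperelliptic admissible cover of \cite{BC}.

\subsection{Relation to other work and further directions}

\subsubsection{Blowing up the Picard stack}
Y.~Hu, J.~Li and J.~Niu \cite{HLN} diagonalise $R\pi_*f^*\OO(1)$ in genus two by a sequence of blow-ups, and Hu and Niu \cite{HN} give a modular version. Proposition~\ref{prop:diag} extends this diagonalisation to speciality at most two in any genus. A.~Cobos Rabano, E.~Mann, C.~Manolache and R.~Picciotto \cite{CMMP} make the main component smooth \emph{over} a blow-up of the Picard stack in all genera. That blow-up need not be smooth, and it is not given by a moduli problem. Its counterpart here is the main component of the stack $\fG$ of \S\ref{sec:ext}.

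\subsubsection{Expanded targets}
Our degenerations are those of Fulton and MacPherson \cite{FM}. They were used as targets in \cite{KKO}. The idea of removing obstructions with logarithmic maps to them is due to B.~Kim \cite{Kim}, in genus one. Kim expands the target of $f$, whereas we expand the target of the residual pencil.

\subsubsection{Murphy's law}
The proof of Theorem B uses von Staudt's encoding of arithmetic by lines, as do \cite{Vakil,AZ}. The residue argument at contracted components and the smoothing of Lemma~\ref{lem:tails} are of the kind used in \cite{RS2,RS1}.

\subsubsection{What is not done here}
For $g\geq3$ our stack is proper over $\oM^{\le2}$, but not over $\Lambda$. Theorem B does not rule out an explicit treatment of higher speciality in a given small genus. In genus three this is conjectured in \cite{HN}, and we do not treat the remaining locus $h^1=3$. We do not compare our stack with that of \cite{BC} in genus two.

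\subsection{Plan of the paper}
Section \ref{sec:prelim} sets up the degenerations and the extensions. In \S\ref{sec:res} we define residual structures and prove that their moduli stack is logarithmically smooth and relatively proper. Theorem A is proved in \S\ref{sec:maps}, and Theorem B in \S\ref{sec:three}.

\subsection{Notations and conventions}
Until \S\ref{sec:three} everything is over $\Lambda$. Projective bundles parametrise quotients. Logarithmic structures are fine and saturated. The \emph{interior} of a logarithmic stack is the locus where its logarithmic structure is trivial. We write $\Theta$ for relative logarithmic tangent bundles.

A \emph{destabilisation} is a morphism $q\colon\tC\to C$ of prestable curves with $Rq_*\OO_{\tC}=\OO_C$. On fibres it contracts trees of rational curves, each meeting the rest of $\tC$ in at most two points. We identify the components of $C$ with their strict transforms.

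\section{Preliminaries and background material}\label{sec:prelim}

\subsection{Logarithmic curves and maps}\label{sec:log}
A logarithmically smooth stack over $\Lambda$ is normal, and its interior is dense in every fibre. If its logarithmic structure is locally free, it is smooth with relative normal crossings boundary \cite{Kato}.

Let $\tC$ be a logarithmic curve without markings. A section $\lambda$ of its characteristic monoid determines a line bundle $\OO(\lambda)$ with a section. Over a geometric point, $\lambda$ is a piecewise-linear function on the dual graph, with integer slopes. The section vanishes identically on a component $Y$ exactly when $\lambda(Y)\ne0$. For every subcurve $\Omega$ we have \cite[Proposition 2.4.1]{RSW}
\begin{equation}\label{eq:degree}
\deg\OO(\lambda)|_\Omega=\text{the sum of the slopes of $\lambda$ along the edges leaving $\Omega$}.
\end{equation}

We use two general results.
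\begin{itemize}
\item For a family of logarithmic curves and a logarithmic target, the functor of logarithmic maps is representable by logarithmic algebraic spaces over the functor of underlying maps \cite[Theorem 1.1]{Wise}.
\item For a quasi-separated morphism of finite type between locally Noetherian algebraic stacks, the valuative criteria for separatedness and properness need only be checked on discrete valuation rings whose generic point maps to a given dense open of the source \cite[Tags 0E95, 0CQM]{Stacks}.
\end{itemize}

\subsection{Trees and screens}\label{sec:screens}
Let $U$ be a vector bundle of rank two on a scheme $S$. Consider the line $H=\PP(U)$ in the plane $\PP=\PP(\OO\oplus U)$. Let $G=U^\vee\rtimes\mathbb G_m$ be the group of automorphisms of $\OO\oplus U$ that preserve $\OO$ and induce the identity on the quotient $U$. It fixes $H$ pointwise, and acts on $\PP\setminus H$ by translations and dilations.

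A \emph{tree over $H$} is a prestable curve $T$ of genus zero with a map $T\to H$ of degree one. The dual graph of a geometric fibre has a \emph{root}, the component that is not contracted. Pairs $(U,T\to H)$ form a smooth algebraic stack $\fT$. We give it the logarithmic structure of its normal crossings boundary.

We recall the standard charts \cite{FM}. Given a tree over a geometric point, trivialise $U$ and take coordinates $u=x_0/x_1$, $z=x_2/x_1$ on $\PP$, with $H=\{x_0=0\}$ and with no node of the root at $z=\infty$. These are the coordinates of the root. For every other vertex $\xi$, with parent $\xi'$, introduce parameters $c_\xi,t_\xi$ and coordinates $u_\xi,z_\xi$ by
\begin{equation}\label{eq:coords}
u_{\xi'}=t_\xi u_\xi,\qquad z_{\xi'}=c_\xi+t_\xi z_\xi.
\end{equation}
The given tree corresponds to a point of $\operatorname{Spec}\Lambda[c_\xi,t_\xi]$ where all $t_\xi$ vanish and siblings have distinct $c_\xi$. Let $B$ be a small neighbourhood of this point. Blow up $\PP\times B$ successively, parents before children, along the smooth centres
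\[\{t_\xi=u_{\xi'}=z_{\xi'}-c_\xi=0\},\]
and call the result $X$. The strict transform $T$ of $H\times B$ is a tree over $H$, and the maps $B\to\fT$ form a smooth atlas.

Near any point of $B$, only the centres with $t_\xi=0$ at that point contribute. Each is the image of the part of $T|_{t_\xi=0}$ lying beyond the corresponding node, and the centres of incomparable vertices are disjoint. So $X$ depends only on $T\to H$, and it descends to $\fT$. We give $X$ the logarithmic structure of the divisor $T\cup\{\prod t_\xi=0\}$. A geometric fibre of $X$ has one component $X_\xi\supset T_\xi$ for each vertex, called its \emph{screen}. If $\xi$ is not the root, the points of $X_\xi$ on no other screen form the $(u_\xi,z_\xi)$-plane, minus the points $(0,c_\eta)$ for the children $\eta$ of $\xi$.

\begin{lem}\label{lem:X}\leavevmode
\begin{enumerate}
\item The morphism $X\to\fT$ is proper, logarithmically smooth, integral and saturated.
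\item The group $G$ acts on $X$ and fixes $T$ pointwise. The following sequence is exact:
\[\operatorname{Lie}(G)\otimes\OO_X\longrightarrow\Theta_X\longrightarrow\Theta_T\longrightarrow0.\]
\item Over a chart, $\pi_\xi=(u_\xi:1:z_\xi)$ is a morphism $X\to\PP(\OO\oplus U_\xi)$, induced by a map $U_\xi=\OO^2\to U$. It sends $T$ to $H_\xi=\PP(U_\xi)$, with degree one on $T_\xi$, and $\pi_\xi^*H_\xi$ is supported on the boundary. The product of the $\pi_\xi$ is a closed immersion.
\end{enumerate}
\end{lem}

\begin{proof}
The centres are fixed by $G$, so the action lifts and is trivial on $T$. The Lie algebra contains $u\partial_u$ and $u\partial_z$. By \eqref{eq:coords}, these fields have the same expression in the coordinates of every vertex.

Consider one blow-up, with centre $\{t=u=z=0\}$ after translating $z$ and dropping indices. Its three charts are as follows.
\[
\begin{array}{c|c|c}
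\text{coordinates}&\text{equation of }T&\text{basis of }\Theta_X\\ \hline
t,\ u/t,\ z/t&u/t&u\partial_u,\ t\partial_z\\
z,\ u/z,\ t/z&u/z&u\partial_u,\ z\partial_z\\
u,\ z/u,\ t/u&1&u\partial_u,\ u\partial_z
\end{array}
\]
Later centres avoid the double locus, so locally $X\to B$ is smooth or of the form $xy=t$. This gives (1). In each row, $u\partial_z$ is the second basis vector times the equation of $T$. So $u\partial_u$ and $u\partial_z$ generate the kernel of $\Theta_X\to\Theta_T$. The same holds near the points of $H$ that are not blown up, and $G$ is transitive on $\PP\setminus H$. This gives (2).

For (3), note that $\pi_\xi=(x_0:tx_1:x_2-cx_1)$, where $c\in\OO_B$ and $t$ is a product of parameters $t_\eta$. By induction from the root, the centre for $\xi$ is the base scheme of $(u_{\xi'}:t_\xi:z_{\xi'}-c_\xi)$. So blowing it up takes the closure of the graph of $\pi_\xi$, and the assertions follow.
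\end{proof}

\subsection{Extensions and linear series}\label{sec:ext}
Let $\fP$ be the stack of pairs $(C,L)$, where $\pi\colon C\to S$ is an unmarked prestable curve of genus $g$ and $L$ is a line bundle of degree $d$. We require that, on fibres, $L$ has non-negative degree on every component and $h^1(L)\le2$. Set
\[M=\omega_C\otimes L^{-1},\qquad\chi=d+1-g.\]
Locally, $R\pi_*M$ is represented by a map $\delta\colon F^0\to F^1$ of vector bundles of ranks $2$ and $\chi+2$.

Let $\fG\to\fP$ be the Grassmannian of locally free quotients $R^1\pi_*M\to V^\vee$ of rank $\chi$. It is projective, and it is an isomorphism over the non-special locus. By Serre duality, $V$ is a linear series in $L$.

Let $\fE'$ be the stack of pairs $(C,L)\in\fP$ together with a bundle $U$ of rank two on the base and an extension
\begin{equation}\label{eq:ext}
0\to M\to\cE\to\pi^*U\to0.
\end{equation}
It is a vector bundle stack over $\fP\times B\mathrm{GL}_2$. Let $\partial\colon U\to R^1\pi_*M$ be the connecting map. At a geometric point,
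\begin{equation}\label{eq:coker}
\dim\operatorname{coker}\partial=\chi+h^0(\cE)-2.
\end{equation}
Let $\fE\subseteq\fE'$ be the locally closed substack where $\operatorname{coker}\partial$ is locally free of rank $\chi$. Setting $V^\vee=\operatorname{coker}\partial$ defines a morphism $\fE\to\fG$.

\begin{lem}\label{lem:gerbe}
The morphism $\fE\to\fG$ is a gerbe with smooth automorphism groups. A section $s$ of $L$ lies in $V$ if and only if $s\colon M\to\omega_C$ extends to $\cE$, locally on the base.
\end{lem}

\begin{proof}
Work over a small affine base. A point of $\fG$ is a subbundle $F\subseteq F^1$ of rank two containing $\delta(F^0)$. An extension over it is classified by a map $\alpha\colon U\to F$ with $\alpha(U)+\delta(F^0)=F$, taken modulo maps of the form $\delta\beta$. One such extension is given by $U=F$ and $\alpha=\mathrm{id}$. Given any other, we can locally choose $\beta$ so that $\alpha+\delta\beta$ is invertible: at a point, let $\delta\beta$ send $\ker\alpha$ onto a complement of the image of $\alpha$, and vanish on a complement of $\ker\alpha$. So any two objects are locally isomorphic.

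The sheaf $R^1\pi_*\cE$ is an extension of $U\otimes R^1\pi_*\OO_C$ by $V^\vee$. Hence $\pi_*\cE$ is locally free and commutes with base change. The automorphisms of $\cE$ fixing $M$ are the invertible maps $1+\beta$ with $\beta\in\Hom(U,\pi_*\cE)$. They form an open subscheme of a vector bundle.

Finally, the obstruction to extending $s$ is $s\circ\partial\in\operatorname{Ext}^1(\pi^*U,\omega_C)=U^\vee$.
\end{proof}

\section{Residual structures over the Picard stack}\label{sec:res}

\subsection{The intuition and strategy}
Take a family $(C,L)$ over a discrete valuation ring $R$ with fraction field $K$, whose generic fibre is smooth and non-special. The torsion module $H^1(C,L)$ is dual to $H^0(C,M\otimes K/R)$, which has two generators $\sigma_1,\sigma_2$. Locally on $C$, these are sections of $M$ with poles along the closed fibre, defined up to regular sections. So $(1:\sigma_1:\sigma_2)$ is a rational section of a bundle of planes with structure group $G$.

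Away from $H$ the group is transitive, so obstructions can be absorbed by deforming the bundle. The components that fall into $H$ carry the pencil $(\sigma_1:\sigma_2)$. Where it is not constant, obstructions can be absorbed by deforming the curve. Where it is constant, we open a screen.

\subsection{The moduli problem}
An extension \eqref{eq:ext} is the same as a $G$-torsor $P$ on $C$. Given also a logarithmic morphism $S\to\fT$ with the same $U$, we form
\[\cX=P\times^GX\longrightarrow C.\]
We give $\cX$ the logarithmic structure coming from $X$; the nodes of $C$ do not contribute to it. The screens are $G$-invariant, so they make sense in $\cX$. Since $G$ fixes $T$, we have $T\times_SC\subseteq\cX$.

\begin{dfn}\label{def:res}
A \emph{residual structure} on $(C,L)\in\fP$ over a logarithmic scheme $S$ consists of:
\begin{itemize}
\item an extension \eqref{eq:ext} and a logarithmic tree $T\to\PP(U)$;
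\item a logarithmic curve $\tC$ without markings and a stable logarithmic map $\psi\colon\tC\to\cX$, such that the induced map $q\colon\tC\to C$ is a destabilisation.
\end{itemize}
Put $Z=\psi^{-1}(T\times_SC)$, and call the projection $\phi\colon Z\to T$ the \emph{residual pencil}. On every geometric fibre we require:
\begin{enumerate}
\item[(R1)] the generic point of each component $Y$ of $C$ maps into exactly one screen, and if $Y\subseteq Z$ then $\phi|_Y$ is not constant;
\item[(R2)] for each vertex of $T$ of valence at most two, other than the root, some component of $C$ maps into its screen;
\item[(R3)] $h^0(C,\cE)\le2$.
\end{enumerate}
We write $\fY$ for the stack of pairs $(C,L)$ with a residual structure.
\end{dfn}

Over a chart of $\fT$, let $\cE_\xi$ be the pullback of \eqref{eq:ext} along $U_\xi\to U$. Lemma~\ref{lem:X}(3) gives maps $\psi_\xi\colon\tC\to\PP(\cE_\xi)$. The divisor $H_\xi\times C\subset\PP(\cE_\xi)$ is the zero scheme of $M\to\OO(1)$. Its pullback to $\cX$ is supported on the boundary, so it determines a piecewise-linear function $\lambda_\xi\ge0$ on $\tC$, with
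\begin{equation}\label{eq:twist}
\psi_\xi^*\OO(1)=q^*M(\lambda_\xi).
\end{equation}
For the root we write $\lambda$ instead of $\lambda_\xi$.

\begin{prop}\label{prop:alg}
The stack $\fY$ is represented by an algebraic stack with a logarithmic structure. It is quasi-separated and of finite type over $\fE'$, with affine relative stabilisers.
\end{prop}

\begin{proof}
\emph{Openness.} Being a destabilisation and (R3) are open conditions. Conditions (R1) and (R2) are constructible, so it suffices to check that they are stable under generisation. If a component of $C$ maps into the double locus, or is contracted by $\phi$, then so is every component of its specialisation. This deals with (R1).

A non-root vertex $\xi$ of valence at most two specialises to a subtree that avoids the root and has at most two outgoing edges. This subtree contains a vertex of valence at most two. By (R1) and (R2), its screen receives the generic point of a component $Y$ of $C$, away from the double locus. The generisation of $Y$ then maps into $X_\xi$.

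Algebraicity now follows from that of stable maps \cite{AO} and from Wise's theorem. The functor commutes with limits, so $\fY$ is locally of finite type.

\emph{Boundedness.} Work over a quasi-compact open of $\fE'$. The number of components of $C$ is bounded, so by (R2) the number of vertices of $T$ is bounded. By \eqref{eq:degree} and \eqref{eq:twist}, every $\psi_\xi^*\OO(1)$ has total degree $\deg M$. By Lemma~\ref{lem:X}(3), the underlying stable maps therefore form a stack of finite type. Stratify it so that all dual graphs are constant.

A logarithmic enhancement assigns to each boundary component $D$ of $X$ a piecewise-linear function $\nu$, together with an identification of $\psi^*\OO(D)$ with $\OO(\nu)$ that respects the sections. The multidegree of $\OO(\nu)$ is thus bounded. Choose positive real edge lengths compatible with $\nu$, and apply \eqref{eq:degree} to the subcurves $\{\nu\ge a\}$. All their outgoing slopes are negative, so each slope of $\nu$ is bounded.

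For fixed slopes, the values of these functions and the edge lengths are subject to finitely many linear relations. They are parametrised by a base change of a morphism of toric stacks of finite type. The identifications form an affine scheme of finite type over it. So $\fY\to\fE'$ is quasi-compact and quasi-separated.

\emph{Stabilisers.} A relative stabiliser maps to the affine group $\operatorname{Aut}(T/H)$. The kernel is finite, by stability and Wise's theorem.
\end{proof}

\subsection{$h^1$-vanishing}
The next lemma is the only place where the characteristic matters.

\begin{lem}\label{lem:sep}
At a geometric point of $\fY$, let $Y\subseteq Z$ be a component of $\tC$ that dominates $T_\xi$. Then $\deg(\phi|_Y)\le2g-2$. In particular, $\phi|_Y$ is separable.
\end{lem}

\begin{proof}
Consider the union of the components of $\tC$ on which $\lambda_\xi\neq0$. Let $\Omega$ be its connected component containing $Y$. The map $\psi_\xi$ sends $\Omega$ into $H_\xi\times C$. Hence $q^*M(\lambda_\xi)|_\Omega$ is pulled back from $\OO_{H_\xi}(1)$, and
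\[\deg(\phi|_Y)\le\deg q^*M(\lambda_\xi)|_\Omega.\]
Let $k$ be the number of edges leaving $\Omega$. Each has slope at most $-1$, so $\deg\OO(\lambda_\xi)|_\Omega\le-k$. Also $\deg q^*L|_\Omega\geq0$.

It remains to show that $\deg q^*\omega_C|_\Omega\le2g-2+k$. This is clear if $q(\Omega)$ is a point. Otherwise $q(\Omega)$ is a connected subcurve of $C$, of genus at most $g$. Over each node joining it to the rest of $C$ lies an edge leaving $\Omega$. So there are at most $k$ such nodes, and adjunction gives the bound.
\end{proof}

\begin{prop}\label{prop:smooth}
The morphism $\fY\to\fT$ is logarithmically smooth. Hence $\fY$ is logarithmically smooth over $\Lambda$.
\end{prop}

\begin{proof}
Let $S\subset S'$ be a strict small extension of Artinian local logarithmic schemes, with algebraically closed residue field. Suppose given a residual structure over $S$ and a lift $S'\to\fT$.

It suffices to lift the logarithmic curve $\tC$, the torsor $q^*P$, and the equivariant map $q^*P\to X$ given by $\psi$. Indeed, $Rq_*\OO_{\tC}=\OO_C$, so pushing forward the lifted structure sheaf gives a flat lift of $C$. Pushing forward the lifted extension gives a lift of \eqref{eq:ext}, which pulls back to the one we started from. The lift of $L$ is $\omega_C\otimes M^{-1}$. All other conditions concern the closed fibre.

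On the closed fibre, let $\mathcal A$ be the sheaf of invariant logarithmic vector fields on $q^*P$:
\[0\to\operatorname{ad}(q^*P)\to\mathcal A\to\Theta_{\tC}\to0.\]
Since $H^2(\mathcal A)=0$, the pair $(\tC,q^*P)$ lifts, and its lifts form a torsor under $H^1(\mathcal A)$. For each of them $\psi$ lifts locally, because $X$ is logarithmically smooth. The obstruction to lifting it globally lies in $H^1(\psi^*\Theta_X)$. Changing the lift of the pair changes this obstruction through the map induced by $d\psi\colon\mathcal A\to\psi^*\Theta_X$. Since $H^1$ is right exact on a curve, we only need to prove that
\[H^1(\tC,\mathcal Q)=0,\qquad\text{where }\mathcal Q=\operatorname{coker}(d\psi).\]

By Lemma~\ref{lem:X}(2), $\mathcal Q$ is the cokernel of $d\phi\colon\Theta_{\tC}|_Z\to\phi^*\Theta_T$. Let $Z'$ be the union of the components of $\tC$ that lie in $Z$ and are contracted by $\phi$. By Lemma~\ref{lem:sep}, $\mathcal Q$ vanishes at the generic point of every other component. So $\mathcal Q\to\mathcal Q|_{Z'}$ has kernel of finite length.

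The sheaf $\mathcal Q|_{Z'}$ is a quotient of $\phi^*\Theta_T|_{Z'}\cong\OO_{Z'}$. By (R1), $Z'$ is contracted by $q$, so it is a disjoint union of rational trees. Hence $H^1(\OO_{Z'})=0$, and $H^1(\mathcal Q)=0$.
\end{proof}

\subsection{Properness}
Let $\fY_0\subseteq\fY$ be the open substack where $T=H$ and $Z=\emptyset$. It contains the interior, so it is dense. On $\fY_0$, the map $\psi$ lands in the affine bundle $\PP(\cE)\setminus(H\times C)$. It therefore contracts the fibres of $q$, and stability forces $\tC=C$. So $\psi$ is a splitting of \eqref{eq:ext}, and (R3) says that $h^0(M)=0$.

In particular $h^0(\cE)=2$ on a dense open of $\fY$. By (R3) and semicontinuity this holds everywhere. Since $\fY$ is reduced, \eqref{eq:coker} shows that $\fY\to\fE'$ factors through $\fE$.

Conversely, over the non-special locus $\fE_0\subseteq\fE$ the sheaf $R^1\pi_*M$ is locally free of rank $\chi$. So $\partial=0$ there, and \eqref{eq:ext} splits uniquely. Thus $\fY_0\cong\fE_0$, and its logarithmic structure is the locally free one given by the nodes of $C$.

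\begin{prop}\label{prop:proper}
The morphism $\fY\to\fE$ is proper with finite diagonal. It is an isomorphism over $\fE_0$.
\end{prop}

\begin{proof}
We apply the valuative criteria to the interior of $\fY$. Let $R$ be a complete discrete valuation ring with algebraically closed residue field and fraction field $K$. Take an $R$-point of $\fE$ whose generic fibre is smooth and non-special. The splitting over $K$ is a section $\sigma\colon C_K\to\PP(\cE)$ that avoids $H$. We must show that it extends to a residual structure after a finite extension of $R$, uniquely up to unique isomorphism.

\emph{The logarithmic structures.} An $R$-point of $\fY$ extending $\sigma$ is a residual structure over $\operatorname{Spec}R$ with its divisorial logarithmic structure. The logarithmic structure of $\tC$ then consists of the functions invertible on the generic fibre. So any underlying map $\psi$ extending $\sigma$ has a unique logarithmic enhancement, and we may ignore logarithmic structures.

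\emph{The tree.} By \eqref{eq:coords}, a vertex of a tree over $R$ has coordinates
\[u_\xi=u/t,\qquad z_\xi=(z-c)/t,\qquad c\in R,\quad t\in R\setminus0.\]
We identify it with the disc $\{\val(z-c)\ge\val t\}$. Trees with generic fibre $H_K$ correspond to finite sets of discs that contain the root and are closed under \emph{joins}. The join of two discs is the smallest disc containing both. We choose $z$ so that its pole avoids the finitely many points of the closed fibre of $H$ that occur in the argument.

Let $Y$ be a component of the closed fibre of $C$. Its local ring is a discrete valuation ring with the same value group as $R$. Trivialise $P$ over this ring, and pull back $u$ and $z$ along $\sigma$. If $\sigma$ does not send $Y$ into $H$, let $\xi_Y$ be the root. In this case $Y$ maps into the root screen and satisfies (R1), for every tree. Otherwise choose $c\in R$ maximising
\[m(c)=\min\{\val_Yu,\ \val_Y(z-c)\}.\]
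The maximum exists because $u\neq0$. Let $\xi_Y$ be the disc $\{\val(z-c)\ge m(c)\}$, which does not depend on the maximising $c$.

Now let $T$ be any tree, and let $\xi$ be a vertex given by $(c,t)$. The component $Y$ maps into $X_\xi$ and satisfies (R1) if and only if both of the following hold:
\begin{itemize}
\item $u_\xi$ and $z_\xi$ are regular at the generic point of $Y$;
\item their restriction to $Y$ is not of the form $(0,\text{constant})$.
\end{itemize}
The first condition says that $m(c)\geq\val t$. Given the first, the second says that no $c'\in R$ has $m(c')>\val t$. Together they say that $\xi=\xi_Y$.

So (R1) holds exactly when every $\xi_Y$ is a vertex of $T$. Condition (R2) then says that each remaining non-root vertex has at least two children. Equivalently, $T$ is the closure under joins of the root and the $\xi_Y$. Hence the tree exists, and it is unique as a model of $H_K$.

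\emph{The map.} Given $T$, the scheme $\cX$ is projective over $R$. After a finite extension, $\sigma$ has a unique stable limit $\psi\colon\tC\to\cX$ \cite{AO}. The map $\tC\to C$ is a morphism between semistable models of $C_K$, so it is a destabilisation. Conditions (R1) and (R2) hold by the choice of $T$, and (R3) holds on $\fE$.

This proves properness. The stabilisers are proper and affine, hence finite, so the diagonal is finite. Finally, $\fY_0$ is open and dense in the preimage of $\fE_0$. It is also closed there, being the image of a section of a separated morphism.
\end{proof}

\subsection{Alignment and descent}
The logarithmic structure of $\fY$ need not be locally free. At a geometric point, let $\Sigma$ be the cone dual to the characteristic monoid. We subdivide $\Sigma$ in two steps.
\begin{enumerate}
\item Subdivide it into the domains of linearity of $\max_Y\lambda(Y)$, where $Y$ runs over the components of $\tC$.
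\item Keep the simplicial cones. Working by increasing dimension, triangulate each non-simplicial cone by joining its triangulated boundary to the sum of the primitive generators of its rays.
\end{enumerate}
This gives a simplicial fan, compatibly with faces and automorphisms of $\Sigma$.

\begin{dfn}
A residual structure over $S$ is \emph{aligned} if, at every geometric point $s$, the image of $\Hom(\overline M_{S,s},\mathbb N)\to\Sigma$ lies in the monoid spanned by the primitive ray generators of a single cone of this fan. We write $\widetilde\fY\subseteq\fY$ for the resulting subfunctor on logarithmic schemes.
\end{dfn}

Locally, $\widetilde\fY\to\fY$ is pulled back from the map from the smooth toric stack of the fan to the toric variety of $\Sigma$, both taken modulo the torus. So it is logarithmically \'etale, proper and surjective, with finite diagonal, and $\widetilde\fY$ has locally free logarithmic structure. Over $\fY_0$ the cones are smooth and $\lambda=0$, so nothing changes there.

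The last step removes the automorphisms of $\cE$.

\begin{thm}\label{thm:base}
There is an algebraic stack $\widetilde\fP\to\fG$ with $\widetilde\fP\times_\fG\fE=\widetilde\fY$. It is smooth over $\Lambda$ with relative normal crossings boundary. The morphism $\widetilde\fP\to\fP$ is proper with finite diagonal, and it is an isomorphism over the non-special locus.
\end{thm}

\begin{proof}
Let $B\to\fG$ be a smooth chart with a lift to $\fE$. The lift is smooth by Lemma~\ref{lem:gerbe}. So $Y_B=\widetilde\fY\times_\fE B$ is smooth over $\Lambda$, and it is proper with finite diagonal over $B$. Its interior is dense and maps isomorphically onto an open of $B$.

A second lift gives a stack $Y_B'$. By Lemma~\ref{lem:gerbe}, it is isomorphic to $Y_B$ locally on $B$. Any two $B$-morphisms $Y_B\to Y'_B$ are canonically isomorphic on the interior. Their sheaf of isomorphisms is finite over the normal stack $Y_B$, so this isomorphism extends uniquely.

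Hence the local isomorphisms glue, and all cocycle conditions hold. The stacks $Y_B$ therefore descend to $\widetilde\fP\to\fG$. The same uniqueness identifies its pullback to $\fE$ with $\widetilde\fY$. The remaining assertions follow from those for $Y_B$ and for $\fG\to\fP$.
\end{proof}

Thus $\widetilde\fY\to\widetilde\fP$ is a gerbe, and $\widetilde\fP$ is the stack of aligned residual structures rigidified along the automorphisms of $\cE$ that fix $M$. This is the meaning of ``up to isomorphism'' in Theorem A.

\section{A modular desingularisation in speciality at most two}\label{sec:maps}

\subsection{The factorisation property}
Forgetting the sections and the markings, without stabilising, gives a morphism $\oM^{\le2}\to\fP$.

\begin{dfn}
Let $\cR_{g,n}(\PP^r,d)\subseteq\oM^{\le2}\times_\fP\widetilde\fP$ be the substack where the map $(s_0,\dots,s_r)\colon M\to\omega_C^{\oplus r+1}$ given by $f$ factors through $\cE$, locally on the base.
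\end{dfn}

\begin{proof}[Proof of Theorem A]
Write $\cR=\cR_{g,n}(\PP^r,d)$. By Lemma~\ref{lem:gerbe}, the factorisation property says that all $s_i$ lie in $V$. This is a closed condition. By Theorem~\ref{thm:base}, $\cR\to\oM^{\le2}$ is therefore proper with finite diagonal. Over $\oM^{\le0}$ we have $V=\pi_*L$, so it is an isomorphism there.

Let $\mathfrak M_{g,n}\to\mathfrak M_g$ be the smooth morphism that forgets the markings of a prestable curve. Then $\cR$ is an open substack of the vector bundle $V^{\oplus r+1}$ over $\widetilde\fP\times_{\mathfrak M_g}\mathfrak M_{g,n}$. It is the locus where the sections generate $L$ and the map is stable. So $\cR\to\widetilde\fP$ is smooth, and we pull back the logarithmic structure.

The image of $\cR$ is closed in $\oM^{\le2}$ and contains $\oM^{\le0}$. The interior of $\cR$ is dense and maps into $\oM^{\le0}$. So the image is $\oM^{\mathrm{main}}\cap\oM^{\le2}$.
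\end{proof}

\begin{cor}\label{cor:smoothable}
Let $k$ be algebraically closed, of characteristic $0$ or $p>2g-2$. Let $f$ be a stable map over $k$ of speciality at most two. Then $f$ is a limit of non-special maps from smooth curves if and only if it has the factorisation property for some residual structure over a logarithmic point. In characteristic $p$, such a map lifts to the Witt vectors $W(k)$.
\end{cor}

\begin{proof}
The map $\widetilde\fY\to\fY$ is surjective. So the condition says that $f$ is in the image of $\cR_k$, whose interior is dense. The last assertion holds because $\cR$ is smooth over $\Lambda$.
\end{proof}

\subsection{The other components}

\begin{prop}\label{prop:diag}
Locally on $\widetilde\fP$, the map $\delta$ can be put in diagonal form, with entries $a_2\mid a_1$ that are monomials in the equations of the boundary. Hence $\oM^{\le2}\times_\fP\widetilde\fP$ is locally cut out in a smooth stack by
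\[a_1w_{i1}=a_2w_{i2}=0,\qquad i=0,\dots,r,\]
where the $w_{ij}$ are independent coordinates over $\widetilde\fP$. The locus $\{w=0\}$ is $\cR_{g,n}(\PP^r,d)$.
\end{prop}

\begin{proof}
Use the lift with $U=F$ and $\alpha=\mathrm{id}$ from Lemma~\ref{lem:gerbe}. Then $\pi_*\cE=\ker(F^0\oplus U\to F^1)\cong F^0$. Up to sign, $\delta\colon F^0\to F$ is the natural map $\epsilon\colon\pi_*\cE\to U$. On the interior, $\epsilon^{-1}$ is the splitting of \eqref{eq:ext}.

The map $\tC\to\PP(\cE)$ is a surjection $q^*\cE\to q^*M(\lambda)$ extending $q^*M\to q^*M(\lambda)$. So the splitting has poles exactly along $\lambda$. By alignment, $\lambda$ has a maximum value; let $a_1$ be a local equation for it. Then $a_1\epsilon^{-1}$ is regular. It is non-zero on every fibre, as one sees on a component where the maximum is attained.

So $a_1\epsilon^{-1}=\operatorname{diag}(1,b)$ in suitable bases, and $\epsilon=\operatorname{diag}(a_1,a_2)$ with $a_1=a_2b$. Both entries are invertible on the interior, so they are monomials up to units. Finally, sections of $L$ are the elements of the kernel of $\delta^\vee$, which gives the equations.
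\end{proof}

\section{Counterexamples in higher genus}\label{sec:three}

In this section $k$ is an algebraically closed field.

\subsection{Smoothable maps with a prescribed core}\label{sec:tails}
Let $\Gamma$ be a stable curve of genus $g$ with a globally generated line bundle $L_\Gamma$, and put $N=\omega_\Gamma\otimes L_\Gamma^{-1}$. Let $D=a_1+\dots+a_m$ be a non-empty reduced divisor in the smooth locus, with $H^0(N(-D+a_i))=0$ for all $i$.

At each $a_i$ choose a coordinate $x_i$ and a trivialisation of $L_\Gamma$. Let $\Pi\subseteq k^m$ be the space of polar parts of sections of $L_\Gamma(D)$. By Serre duality, $\Pi$ is the annihilator of the image of the evaluation map $H^0(N)\hookrightarrow k^m$.

Let $C$ be obtained by attaching a line with coordinate $y_i$ to each $a_i$, at the point $y_i=0$. Let $L$ restrict to $L_\Gamma$ on $\Gamma$ and to $\OO(\infty)$ on each line, and put $d=\deg L$. Define
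\[V=H^0(L_\Gamma)\oplus\Pi\subseteq H^0(C,L).\]
Here sections of $L_\Gamma$ are extended by constants. An element $c\in\Pi$ is zero on $\Gamma$, and equals $c_iy_i$ on the $i$-th line.

\begin{lem}\label{lem:tails}
The series $V$ defines a stable map $f\colon C\to\PP^{d-g}$ of speciality $h^0(N)$. It is the limit at $t=0$ of a family of non-special maps with local equations $x_iy_i=t$. In particular, it lies in the main component.
\end{lem}

\begin{proof}
The hypothesis on $D$ implies that $\Pi$ lies in no coordinate hyperplane, so $V$ has no base points. Also $h^1(L)=h^1(L_\Gamma)$.

Blow up $\Gamma\times\mathbb A^1_t$ at the points $(a_i,0)$. Twist the pullback of $L_\Gamma$ by the strict transform of $D\times\mathbb A^1$. The central fibre is $(C,L)$, with $y_i=t/x_i$. The other fibres are $(\Gamma,L_\Gamma(D))$, which is non-special. The sections $s\in H^0(L_\Gamma)$, together with $ts$ for $s$ in a complement of $H^0(L_\Gamma)$ in $H^0(L_\Gamma(D))$, specialise to $V$.
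\end{proof}

\begin{exa}\label{exa:quartic}
Let $\Gamma$ be a smooth plane quartic, $L_\Gamma=\omega_\Gamma$, and $m\ge2$. Then $f$ is smoothable, has speciality one, and embeds $\Gamma$. Suppose that, after a destabilisation, $f$ factors through a map $\bar f$ from some projective curve $\overline C$. The composite $\OO_{\PP^{d-g}}\to\bar f_*\OO_{\overline C}\to\OO_\Gamma$ is surjective, so the second arrow is too. Therefore
\[H^1(\overline C,\bar f^*\OO(1))\supseteq H^1(\bar f_*\OO_{\overline C}(1))\twoheadrightarrow H^1(\omega_\Gamma)\neq0.\]
So $\bar f$ is special, and the factorisation property of \cite{BC} does not extend to genus three.
\end{exa}

\subsection{Lifting modulo $p^2$}
From now on $k$ has characteristic $p$, and $W_2=W_2(k)$.

A lift of a node to $W_2$ has the form $xy=p\tau$, with $\tau\in k$. Let $h$ be a function on it. Suppose that $h$ modulo $p$ vanishes on the $x$-branch and equals $cy+O(y^2)$ on the $y$-branch. Substituting $y=p\tau/x$ gives
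\begin{equation}\label{eq:residue}
h=p\left(\frac{c\tau}{x}+\text{regular}\right)\qquad\text{where }x\neq0.
\end{equation}

\begin{lem}\label{lem:transfer}
In the setting of \S\ref{sec:tails}, suppose that $N$ is globally generated with $h^0(N)=3$. Suppose also that the map $\nu\colon\Gamma\to\PP^2$ given by $N$ sends four of the $a_i$ to points in general position. If $f$ lifts to $W_2$, then so does the pair $(\Gamma,\nu)$.
\end{lem}

\begin{proof}
Take a lift of $f$, with equations $x_iy_i=p\tau_i$ at the $a_i$. Each $c\in\Pi\subseteq V$ lifts to a section. On $\Gamma\setminus D$, this section is $p$ times a section of $L_\Gamma$. By \eqref{eq:residue}, the latter has polar parts $(\tau_ic_i)_i$.

So $\operatorname{diag}(\tau_i)$ preserves $\Pi$, and hence its annihilator $H^0(N)$. The induced endomorphism of $H^0(N)^\vee$ has each $\nu(a_i)$ as an eigenline, with eigenvalue $\tau_i$. Four of these are in general position, so it is a scalar $\tau$. Thus $\tau_i=\tau$ for all $i$.

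The first-order deformations of $f$ act on its lifts to $W_2$, and this action is additive on the parameters $\tau_i$. The family of Lemma~\ref{lem:tails} gives a first-order deformation with all parameters equal to $1$. Acting by $-\tau$ times this deformation, we may assume that all $\tau_i=0$.

The lifted curve now contains a flat lift $\Gamma'$ of $\Gamma$, with a line bundle $L'$. All sections of $L_\Gamma$ lift to $L'$, because they lie in $V$. So a minimal complex computing the cohomology of $L'$ has zero differential. By duality, the same holds for $\omega_{\Gamma'}\otimes L'^{-1}$. Hence all sections of $N$ lift.
\end{proof}

\subsection{A core of small genus}
Choose a sequence of integers from $1$ to $p$, with at most $2\log_2p+1$ terms, in which each step doubles or adds $1$. Let $A\subseteq\mathbb F_p$ be its image. In $\PP^2_k$, take the line at infinity $\ell_\infty$, the lines
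\[x=a,\qquad y=a,\qquad x+y=a\qquad(a\in A),\]
and four further general lines. Their number is $e\le6\log_2p+8$.

\begin{lem}\label{lem:config}
These lines and their points of intersection cannot be lifted to $\PP^2_{W_2}$ preserving all incidences.
\end{lem}

\begin{proof}
After a change of coordinates, the lifts of $\ell_\infty$, $x=0$, $y=0$ and $x+y=1$ are the standard ones. By the incidences at infinity, the lines indexed by $a$ lift to $x=\alpha_a$, $y=\beta_a$ and $x+y=\gamma_a$. Here $\alpha_0=\beta_0=0$ and $\gamma_1=1$.

If $a,b,a+b\in A$, the point $(a,b)$ gives $\alpha_a+\beta_b=\gamma_{a+b}$. So $\alpha=\beta=\gamma$. By induction along the sequence, $\gamma_{j\bmod p}=j$ for each of its terms $j$. The last term gives $0=p$ in $W_2$, which is false.
\end{proof}

Start from the disjoint union of the $e$ lines. For each point $b$ of the plane lying on $k_b\ge2$ of them, take a smooth curve $E_b$ of genus $k_b$ with $k_b$ general points. Glue these points to the copies of $b$ on the $k_b$ lines. Call the resulting stable curve $\Gamma$. It has $\sum k_b\le e^2$ nodes, so its genus is at most $2e^2$. Let $\nu\colon\Gamma\to\PP^2$ be the map that contracts each $E_b$ to $b$, and put $N=\nu^*\OO(1)$.

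\begin{lem}\label{lem:core}
We have $h^0(N)=3$, and $L_\Gamma=\omega_\Gamma\otimes N^{-1}$ is globally generated. The pair $(\Gamma,\nu)$ does not lift to $W_2$.
\end{lem}

\begin{proof}
By Serre duality, $L_\Gamma$ is generated at a point $o$ if and only if $\Hom(\mathfrak m_o,N)=H^0(N)$. So for the first two claims it suffices to show that every $s\in\Hom(\mathfrak m_o,N)$ comes from a linear form on $\PP^2$. If $o$ is smooth, $s$ is a section of $N(o)$. If $o$ is a node, $s$ is a section of $N$ on the partial normalisation at $o$.

In either case $s$ is constant on each $E_b$, since $E_b$ has positive genus. At most one of the line components of $\Gamma$ contains $o$. Choose three of the four general lines, avoiding this component. On the triangle they form, $s$ agrees with a linear form, which we subtract.

Every other line meets the triangle in three distinct points. If it contains $o$ as a node, then $s$ is a section of $\OO(1)$ on it with at least two zeros. Otherwise $s$ is a section of $\OO(1)$ or $\OO(2)$ on it with three zeros. So $s$ vanishes on all lines. Each $E_b$ has a node other than $o$, so $s=0$.

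Now suppose that $(\Gamma,\nu)$ lifts. Fix $b$, and take an affine coordinate on the plane that vanishes at $b$ but is non-constant on every line through $b$. Pull back a lift of this coordinate. By \eqref{eq:residue}, on $E_b$ it is $p$ times a function with at most simple poles at the $k_b$ nodes. Its polar parts are non-zero multiples of the parameters $\tau$ of these nodes. Such a function is constant, because the points are general and $E_b$ has genus $k_b$. So all parameters $\tau$ vanish.

It follows that each component of $\Gamma$ lifts. The lift of $E_b$ maps to a $W_2$-point of the plane, and the lift of each line maps to a line. This contradicts Lemma~\ref{lem:config}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\Gamma$ and $L_\Gamma$ as above, over $\overline{\mathbb F}_p$. Choose smooth points $a_1,\dots,a_m$, four of which have images in general position in the plane, with $m$ so large that $d>2g-2$. Then $H^0(N(-D+a_i))=0$ for all $i$. By Lemmas~\ref{lem:tails} and~\ref{lem:core}, the map $f$ has speciality three and lies in the main component. Its genus is at most $2(6\log_2p+8)^2$.

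By Lemmas~\ref{lem:transfer} and~\ref{lem:core}, $f$ does not lift to $W_2(k)$ for any algebraically closed $k\supseteq\overline{\mathbb F}_p$. Every $k$-point of a stack smooth over $\ZZ_{(p)}$ lifts to $W_2(k)$, so no such point maps to $f$.
\end{proof}

\end{document}
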